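# Twisted characters of tame supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oi computed the twisted characters of toral supercuspidal representations at elliptic elements, under restrictions on the twisting automorphism. We prove a descent formula for the twisted character of every supercuspidal representation, under his assumptions on the residue characteristic. We deduce an explicit formula for non-singular supercuspidal representations attached to twisted tori that satisfy a root condition. It holds for any depth, any number of steps in Yu's construction, and all regular semisimple elements. For large $p$ it covers every self-dual supercuspidal representation of $\mathrm{GL}_n$.

## 1. Introduction

### 1.1. Setting

Let $F/\mathbb Q_p$ be finite, with ramification index $e$, residue field $k$ of order $q$, absolute Galois group $\Gamma$ and inertia group $I$. Fix an additive character $\psi$ of $F$ that is trivial on the maximal ideal but not on the ring of integers. We use the same letter for an $F$-group and its group of $F$-points. We write $\operatorname{rk}$ for the $F$-rank and ${}^gy=gyg^{-1}$.

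Let $G^+$ be an algebraic group with reductive identity component $G$. Suppose that $G^+/G$ is cyclic of order $l$, generated by a component $\tilde G$ having an $F$-point. The basic example is $G\rtimes\langle\theta\rangle$, for any automorphism $\theta$ of order $l$. With $W$ the absolute Weyl group, we assume throughout that
$$G\text{ splits over a tame extension,}\qquad p\nmid 2l\,|W|.\tag{1}$$

An irreducible representation $\pi$ of $G$ is *invariant* if it is isomorphic to its conjugates by $\tilde G$. It then extends to a representation $\Pi$ of $G^+$. Its twisted character is the character $\Theta_\Pi$, a locally constant function on the regular semisimple elements of $\tilde G$ [Cl].

Let $A$ be the maximal split torus in the centre of $G^+$. Call $s\in\tilde G$ *topologically semisimple* if $s^N\in A$ for some $N$ prime to $p$, and write $H_s=(G^s)^\circ$ for its connected centralizer. Call $u$ *topologically unipotent* if $u^{p^n}\to1$. Every element at which the twisted character of a supercuspidal representation is nonzero has the form $su$, with $s$ topologically semisimple and $u\in H_s$ topologically unipotent (see §3).

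### 1.2. Previous work

Untwisted character formulas are due to DeBacker–Reeder [DR], Adler–Spice [AS], DeBacker–Spice [DS], Spice [Sp] and Fintzen–Kaletha–Spice [FKS]. The last paper treats Kaletha's regular and non-singular supercuspidal representations [K1, K2].

For general twisted groups, the best formula I know is Oi's [O1, Theorem 7.3]. Besides (1), it assumes that:

- $\pi$ is toral in the strict sense, so its Yu datum is a single step $S\subset G$ of positive depth;
- the element is elliptic;
- $G$ is quasi-split and $\theta$ preserves a pinning;
- there are no restricted roots of type 2 or 3;
- the residue degrees $f_\alpha=f(F_\alpha/F_{\alpha_{\rm res}})$ all equal $1$.

The sequel [O2, §1] poses the extension to depth-zero, regular and non-singular supercuspidal representations as a problem, and expects it to require a twisted version of [Sp]. We avoid this by reducing directly to untwisted characters.

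### 1.3. New results

A Yu datum gives subgroups $G^0\subset\dots\subset G^d=G$, a subgroup $M\subset G^0$, a character $\phi$ and a depth-zero representation $\rho$ of $M$. It also gives an inducing pair $(K,\rho\otimes\kappa)$, where $\kappa$ is built from the Weil representation of a symplectic $\mathbb F_p$-space $V$. For an *invariant* datum (§4) these extend to $M^+,\phi^+,\rho^+,K^+,\kappa^+$.

For topologically semisimple $t\in M^+$, put $V'=(t-1)V$ and
$$\epsilon(t)=\operatorname{sgn}_{\mathbb F_p^\times}\!\big((-1)^{\dim V'/2}\det(t-1\mid V')\big).\tag{2}$$
Here $\operatorname{sgn}$ is the nontrivial quadratic character of a cyclic group of even order. Below, $\operatorname{Ind}$ is the Frobenius induction of class functions, defined in §3.

**Theorem A.** *Every extension $\Pi$ of an invariant irreducible supercuspidal representation of $G$ comes from an invariant Yu datum. For any invariant Yu datum and any topologically semisimple $s\in\tilde G$,*
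$$\Theta_\Pi(su)=\sum_{\substack{g\in M\backslash G/H_s\\ t={}^gs\in M^+}}\phi^+(t)\,\epsilon(t)\,\operatorname{Ind}_{K\cap H_t}^{H_t}\big(f_t\cdot\operatorname{tr}\kappa_t\big)({}^gu)$$
*as distributions on the regular semisimple, topologically unipotent elements $u\in H_s$. The sum is finite. Here:*

- *$\kappa_t$ is Yu's representation for the groups $H_t^i=G^i\cap H_t$ and the restricted characters, which are again generic;*
- *$f_t(u)=\operatorname{tr}\rho^+(tu)$ is a cuspidal function on the unipotent elements of a finite reductive group.*

Now let $(S,\vartheta)$ be a non-singular pair (§6), for instance a regular pair. Let $\pi(S,\vartheta)$ be its supercuspidal representation and $\Phi^0$ the root system of $S$ in $G^0$.

Let $S^+\subset G^+$ normalize $(S,\vartheta)$, with $S^+\cap G=S$ and $\tilde S=S^+\cap\tilde G\neq\emptyset$. All elements of $\tilde S$ induce the same automorphism $\theta_S$ of $S$. Put $S^\natural=(S^{\theta_S})^\circ$. We use the following twisted form of Kaletha's condition that $S$ be maximally unramified in $G^0$:

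$(\star)$ Some $\lambda\in X_*(S)$ fixed by $I$ and $\theta_S$ pairs nontrivially with every root in $\Phi^0$.

**Theorem B.** *Assume $(\star)$ and $q>2|\Phi^0|+1$. Each extension $\vartheta^+$ of $\vartheta$ to $S^+$ determines an extension $\Pi$ of $\pi(S,\vartheta)$.*

*For each topologically semisimple $t\in\tilde S$, there is a non-singular pair $(S^\natural,\vartheta_t)$ of $H_t$ with $\vartheta_t=\vartheta$ on $S^\natural_{0+}$. Choose any such pair, and let $\pi_t$ be its supercuspidal representation of $H_t$. Then, for every regular semisimple $su$ as in §1.1,*
$$\boxed{\ \Theta_\Pi(su)=\sum_{\substack{g\in S\backslash G/H_s\\ t={}^gs\in\tilde S}}c(t)\,\vartheta^+(t)\,\Theta_{\pi_t}({}^gu)\ }$$
*where*
$$c(t)=(-1)^{\operatorname{rk}G^0-\operatorname{rk}S+\operatorname{rk}H^0_t-\operatorname{rk}S^\natural}\,\epsilon(t).$$

Put $\Phi_\Pi(\delta)=|\det(1-\operatorname{Ad}\delta\mid\mathfrak g/\mathfrak g^\delta)|^{1/2}\,\Theta_\Pi(\delta)$. Let $\widehat O^H_X$ be the normalized Fourier transform of an orbital integral, as in [FKS].

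**Corollary C.** *Assume also that $p\ge(2+e)n$, where $G$ has a faithful representation of dimension $n$. Then*
$$\Phi_\Pi(su)=\sum_{\substack{g\in S\backslash G/H_s\\ t={}^gs\in\tilde S}}c(t)\,\vartheta^+(t)\,\widehat O^{H_t}_{X_t}(\log{}^gu).$$
*Here $X_t\in\operatorname{Lie}^*(S^\natural)$ is the element attached to $(S^\natural,\vartheta_t)$ in [FKS, §4.3]. It satisfies $\vartheta\circ\exp=\psi\circ X_t$ on $\operatorname{Lie}(S^\natural)_{0+}$.*

Proposition 8.1 gives $\epsilon(t)$ in closed form as a product over roots, with no condition on $f_\alpha$ or on root types.

**Scope.** If $G^0=S$, both hypotheses of Theorem B are vacuous, and one can take $\vartheta_t=\vartheta|_{S^\natural}$. Theorem B therefore covers all of Oi's cases under his assumptions on $p$; in those cases $\Theta_{\pi_t}$ is given by [AS, DS]. It removes all five restrictions listed in §1.2.

For invariant regular supercuspidal representations, $S^+$ always exists. Condition $(\star)$ is automatic for the outer involution of $\mathrm{GL}_n$ and for unramified base change (§7). When $(\star)$ fails I prove only Theorem A, whose input is a twisted character of a finite reductive group.

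**Sources of the method.** The coprime-action arguments go back to Glauberman (see [Is]), and were used for $\mathrm{GL}_n$ by Bushnell–Henniart [BH]. Cotner–Feng [CF] descend Yu data to fixed-point subgroups to obtain congruences modulo $\ell$. Changing the depth-zero part of a character to realize a Green function appears in the untwisted work of Chan–Oi [CO].

## 2. Preliminaries

Let $t$ be topologically semisimple, with $t^N\in A$ and $p\nmid N$. Put $H=H_t$. We use four standard facts.

**(P1)** The group $H$ is reductive, and the centralizer in $G$ of a maximal torus of $H$ is a maximal torus. Each root $a$ of $H$ is the restriction of a root $\alpha$ of $G$, and $a^\vee$ is once or twice the sum of the $t$-orbit of $\alpha^\vee$. The Weyl group of $H$ embeds in $W$. See [KS, §§1.1, 1.3] and [O1, §3.3]. All maximal tori of $G$ are tame [Fi3], so $H$ also satisfies (1).

**(P2)** The order of $G^t/H$ is prime to $p$. Indeed, consider the isogeny $Z(G)^\circ\times G_{\rm sc}\to G$. The group $G_{\rm sc}^t$ is connected by Steinberg's theorem, and $N$ kills both $\pi_0((Z(G)^\circ)^t)$ and $H^1(\mathbb Z/N,\ker)$. In particular, topologically unipotent elements of $G^t$ lie in $H$.

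**(P3)** The enlarged building of $H$ is the set of $t$-fixed points in that of $G$, compatibly with passage to centralizers of subtori of $H$. At a fixed point $x$, and for $r>0$,
$$H_{x,r}=(G_{x,r})^t,\qquad\mathfrak h_{x,r}=(\mathfrak g_{x,r})^t,$$
compatibly with the Moy–Prasad isomorphisms. The reductive quotient of $H$ at $x$ is the connected fixed-point group of $t$ in that of $G$. See [PY], [KP, §§12.7–12.9, 13.5] and [O1, §5.3].

**(P4)** (Glauberman's lemma [Is, 13.8, 13.9], passed to the limit.) Let $\mathbb Z/N=\langle t\rangle$ act compatibly on a pro-$p$ group $Q$ and on a homogeneous space of $Q$. Then the fixed points form one nonempty $Q^t$-orbit.

In particular, $(Q/Q')^t=Q^t/Q'^t$ for a closed $t$-stable subgroup $Q'$. Also $(Q_1Q_2)^t=Q_1^tQ_2^t$ for closed $t$-stable subgroups of $G$ with pro-$p$ intersection, because the factorizations of an element form a $(Q_1\cap Q_2)$-torsor.

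**Lemma 2.1.** *Let $A\subset D^+\subset E^+\subset G^+$ be closed subgroups with $E^+=D^+Q$, where $Q\subset G$ is pro-$p$ and normal in $E^+$. Let $D,E$ be their intersections with $G$, and let $E\subset L\subset G$ be a subgroup. For topologically semisimple $s$, the map*
$$\{g\in D\backslash L/(L\cap H_s):{}^gs\in D^+\}\longrightarrow\{g\in E\backslash L/(L\cap H_s):{}^gs\in E^+\}$$
*is bijective.*

*Proof.* Let $t={}^gs\in E^+$. The $t$-fixed points of the $Q$-homogeneous space $D^+\backslash E^+$ are the cosets $D^+y$, with $y\in Q$ and ${}^yt\in D^+$. By (P4) there is such a coset, which gives surjectivity. These cosets form one orbit under $Q^t\subset L\cap H_t$, which gives injectivity. ∎

**Lemma 2.2.**

1. *A topologically unipotent element of $G$ fixing a point $x$ of the reduced building lies in $G_{x,0}$.*
2. *Every $\delta\in\tilde G$ fixing a point of the reduced building has the form $su$, with $s$ topologically semisimple and $u\in H_s$ topologically unipotent.*
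3. *For any such product $su$, a closed subgroup containing $A$ and $su$ contains $s$ and $u$.*

*Proof.* Since $p\nmid|W|$, we have $\pi_1(G)\otimes\mathbb Z_{(p)}=X_*(Z(G)^\circ)\otimes\mathbb Z_{(p)}$. Inertia acts on this through a group of order prime to $p$. Hence the target $\Omega=(\pi_1(G)_I)^{\rm Fr}$ of the Kottwitz map has no $p$-torsion, and the image of $A$ has prime-to-$p$ index in the $\tilde G$-invariants of $\Omega$. The parahoric $G_{x,0}$ is the stabilizer of $x$ in the kernel of the Kottwitz map, so (1) follows.

For (2), the same facts give a multiple $N$ of $l$, prime to $p$, and $a\in A$ such that $v=\delta^Na^{-1}$ lies in a parahoric subgroup. After raising to a further prime-to-$p$ power, $v$ is topologically unipotent. Let $u$ be its $N$-th root in $\overline{\langle v\rangle}$, and put $s=\delta u^{-1}$. Then $s^N=a$, and $u\in H_s$ by (P2).

For (3), the subgroup contains $u^N$, hence $u$. ∎

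Let $V$ be a symplectic $\mathbb F_p$-space. Let $\omega_V$ be the Heisenberg–Weil representation of $\operatorname{Sp}(V)\ltimes V^\sharp$, where $V^\sharp=V\times\mu_p$ is the Heisenberg group. It is multiplicative in orthogonal sums [Ge, 2.5]. If $g-1$ is invertible, then
$$\operatorname{tr}\omega_V(g)=\operatorname{sgn}_{\mathbb F_p^\times}\!\big((-1)^{\dim V/2}\det(g-1)\big).\tag{3}$$
This is [Ge, Theorem 4.9.1(a)], rewritten using the following identity for a $g$-stable isotropic subspace $U$:
$$(-1)^{\dim U}\det(g-1\mid U\oplus U^*)=\det(g-1\mid U)^2\det(g\mid U)^{-1}.\tag{4}$$

**Lemma 2.3.** *Let $t,m\in\operatorname{Sp}(V)$ commute, with $t$ semisimple and $m$ unipotent. For $h\in(V^t)^\sharp$,*
$$\operatorname{tr}\omega_V(tmh)=\epsilon(t)\operatorname{tr}\omega_{V^t}(mh).$$

*Proof.* We have $V=V^t\perp V'$, so the left side equals $\operatorname{tr}\omega_{V^t}(mh)\operatorname{tr}\omega_{V'}(tm)$. On $V'$, the operators $tm$ and $t$ have the same eigenvalues, none equal to $1$. Apply (3). ∎

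## 3. Descent of compactly induced characters

Let $C$ be an open subgroup of a unimodular $p$-adic group $H$. For a class function $f$ on $C$, extended by zero, define the distribution
$$\operatorname{Ind}_C^Hf:\ \varphi\longmapsto\sum_{h\in C\backslash H}\int_H\varphi(u)f({}^hu)\,du.$$
We use this only when each test function $\varphi$ gives finitely many nonzero terms. The same definition applies on the open set of topologically unipotent elements.

**Lemma 3.1.** *Let $\tau$ be a finite-dimensional smooth representation of $C$ whose compact induction is admissible. Then $\operatorname{Ind}_C^H\operatorname{tr}\tau$ is defined, and it is the character of the induced representation.*

*Proof.* The induced space is a direct sum indexed by $C\backslash H$. The terms of the sum are the traces of the diagonal blocks of the operator defined by $\varphi$. That operator has finite rank, so its image lies in finitely many summands. ∎

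**Proposition 3.2.** *Let $K^+\subset G^+$ be an open subgroup that meets $\tilde G$, contains $Z(G)$, and fixes a point $x$ of the reduced building. Put $K=K^+\cap G$. Let $\Pi=\operatorname{c-Ind}_{K^+}^{G^+}\tau^+$ be admissible, with $\tau^+$ finite-dimensional. Then, on the regular semisimple, topologically unipotent elements of $H_s$,*
$$\Theta_\Pi(su)=\sum_{\substack{g\in K\backslash G/H_s\\ t={}^gs\in K^+}}\operatorname{Ind}_{K\cap H_t}^{H_t}\big(\operatorname{tr}\tau^+(t\,\cdot)\big)({}^gu).$$
*The sum is finite and each term is defined.*

*Proof.* Write $H=H_s$ and $\mathcal X=K^+\backslash G^+=K\backslash G$. The coset of $g$ is $s$-fixed exactly when ${}^gs\in K^+$.

The map $g\mapsto g^{-1}x$ from $\mathcal X^s$ to the $s$-fixed part of the building has finite fibres and locally finite image. By (P3), $H$ acts cocompactly on that part. Hence $\mathcal X^s/H$ is finite.

For topologically unipotent $u\in H$, each eigenvalue of $su$ on $\mathfrak g/\mathfrak h$ is a nontrivial prime-to-$p$ root of unity times a principal unit. Thus
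$$|\det(1-\operatorname{Ad}(su)\mid\mathfrak g/\mathfrak h)|=1.\tag{5}$$
In particular, $(g,u)\mapsto{}^g(su)$ is a submersion. Also, $su$ is regular semisimple if and only if $u$ is regular semisimple in $H$.

Let $\varphi$ be a test function on the topologically unipotent set of $H$. Choose an open pro-$p$ subgroup $L\subset G$, normalized by $s$, so small that $\varphi$ is invariant under conjugation by $L^s\subset H$. Let $dy$ be its Haar probability measure. The push-forward of $dy\otimes\varphi\,du$ under the submersion is $\tilde\varphi\,d\delta$, for some $\tilde\varphi\in C_c^\infty(\tilde G)$. Define functions on $\mathcal X$ by
$$J(g)=\int_H\varphi(u)\operatorname{tr}\tau^+({}^g(su))\,du,\qquad \bar J(g)=\int_LJ(gy)\,dy.$$
By Lemma 3.1, $\bar J$ has finite support and $\operatorname{tr}\Pi(\tilde\varphi)=\sum\bar J$.

By Lemma 2.2(3), $J$ is supported on $\mathcal X^s$. For $g\in\mathcal X^s$, (P4) gives $gL\cap\mathcal X^s=gL^s$, and $J$ is constant on this set. So $\bar J(g)$ is a positive multiple of $J(g)$. Therefore $J$ also has finite support, and $\sum\bar J=\sum J$.

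If $\varphi$ has regular semisimple support, then $\operatorname{tr}\Pi(\tilde\varphi)=\int\varphi(u)\Theta_\Pi(su)\,du$. Splitting $\sum J$ into $H$-orbits gives the formula. ∎

The elements fixing a point of the reduced building are those whose adjoint eigenvalues are units. They form a closed set, outside which $\Theta_\Pi$ vanishes by Lemma 3.1. By Lemma 2.2(2), the values $\Theta_\Pi(su)$ therefore give the whole twisted character.

## 4. Invariant Yu data

### 4.1. Yu's construction

A *tower* consists of:

- twisted Levi subgroups $G^0\subseteq\dots\subseteq G^d=G$;
- a point $x$ of the building of $G^0$;
- real numbers $0<r_0<\dots<r_{d-1}$;
- characters $\phi_i$ of $G^i$, for $0\le i\le d$.

For $i<d$, we require $\phi_i$ to be trivial on $G^i_{x,r_i+}$. On $G^i_{x,r_i}$ it must be represented by a $G^i$-invariant $X_i\in(\mathfrak g^i)^*_{x,-r_i}$ such that
$$\operatorname{val}X_i(d\alpha^\vee(1))=-r_i\quad\text{for all roots $\alpha$ of $G^{i+1}$ outside $G^i$}.\tag{6}$$
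Under (1) this is Yu's genericity [Yu, Lemma 8.1].

Let $G^0_x$ be the stabilizer in $G^0$ of the image of $x$ in the reduced building of $G$. Fix a group $M$ with $G^0_{x,0}\subset M\subset G^0_x$. Let $\mathsf G$ be the reductive quotient of $G^0_{x,0}$.

Let $\mathfrak n^i$ be the sum of the root spaces of $\mathfrak g^{i+1}$ outside $\mathfrak g^i$, and extend $X_i$ by zero on $\mathfrak n^i$. Yu's group $J^{i+1}$ is the preimage of the $\mathfrak n^i$-part of $G^{i+1}_{x,r_i/2}/G^{i+1}_{x,r_i}$ under the Moy–Prasad isomorphism. Define $J_+^{i+1}$ in the same way with $(r_i/2)+$ in place of $r_i/2$.

The element $X_i$ gives a character $\hat\phi_i:J^{i+1}_+\to\mu_p$, which depends only on $\phi_i$. The space $V_i=J^{i+1}/J^{i+1}_+$ is symplectic for $\hat\phi_i([\,\cdot,\cdot\,])$. Put
$$V=\bigoplus_iV_i,\qquad P=G^0_{x,0+}J^1\cdots J^d,\qquad K=MP.$$

A *special homomorphism* $\nu_i:J^{i+1}\to V_i^\sharp$ is one that lifts the projection to $V_i$ and extends $\hat\phi_i$. Special homomorphisms form a torsor under $V_i$, acting by conjugation. An $M$-equivariant one exists [Yu, §11]. Yu's representation of $K$ is
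$$\kappa(mj_1\cdots j_d)=\phi(m)\prod_{i=1}^d\phi_i(j_1\cdots j_i)\ \bigotimes_{i=0}^{d-1}\omega_{V_i}\big(m\,\nu_i(j_{i+1})\big),\qquad\phi=\prod_{i=0}^d\phi_i|_M.\tag{7}$$
Two equivariant choices of $\nu_i$ differ by an $M$-fixed $v\in V_i$, and $\omega_{V_i}(v)$ intertwines the resulting representations.

If $G^i=G^{i+1}$, we may delete the index $i$ and replace $\phi_{i+1}$ by $\phi_i\phi_{i+1}$. This preserves (6), $K$ and (7). So allowing equalities gives nothing beyond Yu's construction, twisted by the character $\phi_d$.

A tower is *elliptic* if $Z(G^0)/Z(G)$ is anisotropic and $x$ is a vertex for $G^0$. A *Yu datum* is an elliptic tower, a group $M\supset Z(G)$, and a finite-dimensional representation $\rho$ of $M/G^0_{x,0+}=K/P$ that is cuspidal on $\mathsf G(k)$.

The representation $\operatorname{c-Ind}_K^G(\rho\otimes\kappa)$ is then supercuspidal of finite length. It is irreducible if $M=G^0_x$ and $\rho$ is irreducible [Yu, Fi2]. Under (1), all irreducible supercuspidal representations arise in this way [Fi1].

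A family $(\phi_i')$ is a *refactorization* of $(\phi_i)$ if
$$\prod_{j\ge i}\phi_j'/\phi_j\ \text{ is trivial on }G^i_{x,r_{i-1}+}\text{ for all }i,\qquad r_{-1}=0.\tag{8}$$
A refactorization is again generic. If $\rho$ is adjusted to keep $\rho\otimes\phi$ fixed, then $\rho\otimes\kappa$ is unchanged [HM, Lemma 4.22, Proposition 4.24]. Two irreducible data in Yu's normalization give isomorphic representations exactly when they differ by conjugation and refactorization ([HM, Theorem 6.6], [K1, Corollary 3.5.5]).

### 4.2. Extension to $G^+$

An *invariant Yu datum* is a Yu datum together with:

- a subgroup $M^+\subset G^+$ meeting $\tilde G$, with $M^+\cap G=M$, that preserves each $G^i$, each $\phi_i$, and the image of $x$ in the reduced building;
- extensions $\rho^+$ and $\phi^+$ of $\rho$ and $\phi$ to $M^+$.

The $M$-equivariant special homomorphisms form an affine space over $\mathbb F_p$, on which $M^+/M$ acts. Since $p\nmid l$, we can choose each $\nu_i$ to be $M^+$-equivariant.

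Formula (7), with $\phi^+$ in place of $\phi$, then defines a representation $\kappa^+$ of $K^+=M^+P$. Indeed, by invariance it defines a representation of $M^+\ltimes K$, and its restrictions to the two copies of $M$ agree. Put
$$\tau^+=\rho^+\otimes\kappa^+,\qquad\Pi=\operatorname{c-Ind}_{K^+}^{G^+}\tau^+.$$
The restriction of $\Pi$ to $G$ is Yu's representation.

**Lemma 4.1.** *Let $\eta\in\tilde G$ preserve each $G^i$ and the image of $x$, with $\eta^l\in G^0$. Suppose that $({}^\eta\phi_i)$ is a refactorization of $(\phi_i)$. Then there is an $\eta$-invariant refactorization $(\phi'_i)$. If each $\phi_i$ is trivial on the image of $G^i_{\rm sc}$, so is each $\phi_i'$.*

*Proof.* The image of $\phi_i$ is a finitely generated abelian group. Composing $\phi_i$ with a retraction onto the $p$-primary torsion subgroup does not change it on any pro-$p$ subgroup. So we may assume that each $\phi_i$ has $p$-power order.

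Let $\phi'_i$ be the unique $l$-th root of $p$-power order of $\prod_{m=0}^{l-1}{}^{\eta^m}\phi_i$. It is $\eta$-invariant. The characters in (8) have $p$-power order and trivial $l$-th power on $G^i_{x,r_{i-1}+}$, so they are trivial there. Both steps preserve triviality on $G^i_{\rm sc}$. ∎

**Proposition 4.2.** *Every extension of an invariant irreducible supercuspidal representation $\pi$ comes from an invariant Yu datum.*

*Proof.* Choose a datum for $\pi$ with $M=G^0_x$. By the equivalence theorem, some $\eta\in\tilde G$ carries it to a refactorization of itself. So $\eta$ normalizes $(K,\rho\otimes\kappa)$. Since $\pi$ is irreducible, $\eta^l\in K$.

Write $\eta^l=my$ with $m\in M$ and $y\in P$. Then $y$ normalizes $G^0$. The order of $N_G(G^0)/G^0$ divides $|W|$, so $y\in G^0$, and hence $\eta^l\in M$.

Apply Lemma 4.1 and put $M^+=\langle M,\eta\rangle$. Now $\phi$ and $\rho\otimes\phi$ are $\eta$-invariant, hence so is $\rho$. Both $\phi$ and $\rho$ extend to $M^+$, because $M^+/M$ is cyclic.

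The other extensions of $\pi$ are twists by characters of $G^+/G$, and these can be absorbed into $\rho^+$. ∎

## 5. Proof of Theorem A

Fix an invariant Yu datum and a topologically semisimple $t\in M^+\cap\tilde G$. Write
$$H=H_t,\quad H^i=G^i\cap H,\quad M_t=M\cap H,\quad K_t=K\cap H,\quad\mathsf H_t=(\mathsf G^t)^\circ.$$

**Lemma 5.1.**

1. *Put $C_i=(Z(G^i)^t)^\circ$. Then $G^i=Z_G(C_i)$.*
2. *The data $(H^i,x,r_i,\phi_i|_{H^i})$ form a tower in $H$. Its groups are $J^i_H=(J^i)^t$, and its symplectic spaces are $V_i^t$.*
3. *We have $K_t=M_tJ_H^1\cdots J_H^d$. Let $\kappa_t$ be the representation (7) of $K_t$ for this tower. For topologically unipotent $u\in K_t$,*
$$\operatorname{tr}\kappa^+(tu)=\phi^+(t)\,\epsilon(t)\operatorname{tr}\kappa_t(u).$$

*Proof.* Since $t$ fixes $\phi_i$, it fixes $X_i$ modulo $(\mathfrak g^i)^*_{x,(-r_i)+}$. By averaging over the prime-to-$p$ group $\langle\operatorname{Ad}t\rangle$, we may assume that $t$ fixes $X_i$. This preserves (6).

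(1) The Killing form turns the restriction of $X_i$ to $[\mathfrak g^{i+1},\mathfrak g^{i+1}]$ into an element $Y_i$ fixed by $G^i$ and $t$. Thus $Y_i\in\operatorname{Lie}C_i$. By (6), no root of $G^{i+1}$ outside $G^i$ vanishes on $Y_i$. Hence $Z_{G^{i+1}}(C_i)=G^i$. Since $C_{i+1}\subset C_i$, descending induction proves (1).

(2) By (1), $H^i=Z_H(C_i)$ is a twisted Levi subgroup of $H$, and it equals $((G^i)^t)^\circ$. By (P3), $x$ comes from the building of $H^0$, and $X_i|_{\mathfrak h^i}$ represents $\phi_i$ on $H^i_{x,r_i}$.

A root $a$ of $H^{i+1}$ outside $H^i$ is the restriction of a root $\alpha$ of $G^{i+1}$ outside $G^i$. By (P1),
$$X_i(da^\vee(1))=b\,X_i(d\alpha^\vee(1)),$$
where $b$ is once or twice the size of the $t$-orbit of $\alpha$. Since $p\nmid b$, condition (6) holds in $H$.

The space $(\mathfrak n^i)^t$ is the sum of the root spaces of $\mathfrak h^{i+1}$ outside $\mathfrak h^i$. So (P3) gives $J_H^{i+1}=(J^{i+1})^t$, and likewise for $J_+^{i+1}$, compatibly with $\hat\phi_i$. By (P4) the quotient is $V_i^t$.

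(3) Repeated use of (P4) gives $K^t=M^t(J^1)^t\cdots(J^d)^t$. Intersecting with $H$ gives the first assertion.

Since $\nu_i$ is $M^+$-equivariant, it restricts to an $M_t$-equivariant special homomorphism $J_H^{i+1}\to(V_i^t)^\sharp$. Use these restrictions to define $\kappa_t$.

Write $u=mj_1\cdots j_d$ with $m\in M_t$ and $j_i\in J^i_H$. The image of $m$ in $K/P$ has $p$-power order, so $m$ is topologically unipotent. It therefore acts unipotently on each $V_i$, and it commutes with $t$. Apply Lemma 2.3 to each tensor factor in (7). ∎

By Lemma 2.2(1), the element $m$ in this proof lies in $H^0_{x,0}$. So $f_t(u)=\operatorname{tr}\rho^+(tu)$ is a function on the unipotent elements of $\mathsf H_t(k)$.

**Lemma 5.2.** *The function $f_t$ is cuspidal, meaning that its proper Harish-Chandra restrictions vanish. It is zero unless the restricted tower is elliptic.*

*Proof.* Let $\mu$ be a $k$-cocharacter of $\mathsf H_t$ that is not central in $\mathsf G$. Let $U$ be the group of $k$-points of the unipotent radical of the parabolic subgroup of $\mathsf G$ defined by $\mu$. Let $v\in\mathsf H_t(k)$ be unipotent and centralize $\mu$. Consider the map
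$$U\times U^t\to tvU,\qquad(y,w)\mapsto{}^y(tvw).$$
If ${}^y(tvw)=tvw'$, then taking $N$-th powers gives ${}^y(vw)=vw'$, so $y\in U^t$. The nonempty fibres thus have size $|U^t|$, and the map is surjective by counting.

The average of $f_t$ over $vU^t$ therefore equals the average of $\operatorname{tr}\rho^+$ over $tvU$. This is zero, since $\rho$ has no $U$-fixed vectors. Hence $f_t$ is cuspidal.

The $t$-fixed central $k$-cocharacters of $\mathsf G$ have rank $\dim A$. If the restricted tower is not elliptic, the centre of $\mathsf H_t$ has larger split rank. We can then take $\mu$ central in $\mathsf H_t$. In that case $U^t=1$, so $f_t=0$. ∎

**Proof of Theorem A.** The first assertion is Proposition 4.2. For the formula, apply Proposition 3.2. Lemma 2.1, applied to $K^+=M^+P$, replaces its index set by the stated one. Lemma 5.1 identifies the summands, and Lemma 5.2 gives cuspidality. ∎

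## 6. Proofs of Theorem B and Corollary C

### 6.1. Non-singular pairs

We recall the following from [K1, §§3.4, 3.6] and [K2, §3]. Let $S$ be an elliptic maximal torus, with associated point $x$. A character $\vartheta$ of $S$ has a Howe factorization
$$\vartheta=\chi\cdot\prod_i\phi_i|_S.$$
Here the $\phi_i$ belong to a tower with $S\subset G^0$ and are trivial on $G^i_{\rm sc}$, while $\chi$ is trivial on $S_{0+}$. The groups $G^i$ are determined by $\vartheta$, and the $\phi_i$ are determined up to refactorization.

Suppose that $S$ is maximally unramified in $G^0$, that is, $I$ preserves a positive system in $\Phi^0$. Then the tower is elliptic, and $S$ gives an elliptic maximal torus $\mathsf S\subset\mathsf G$ with $X_*(\mathsf S)=X_*(S)^I$. The image of $S\cap G^0_{x,0}$ in $\mathsf G(k)$ is $\mathsf S(k)$.

View $\chi$ as a character of $\mathsf S(k)\cong X_*(\mathsf S)/({\rm Fr}-1)X_*(\mathsf S)$. The pair is *non-singular* if $\chi$ is nontrivial on every coroot of $\mathsf G$. It is *strongly non-singular* if $\chi$ is nontrivial on every coroot of the relative root system of $G^0$ over $F^{\rm ur}$. These are Kaletha's $k$-non-singularity and $F$-non-singularity. Regular pairs and strongly non-singular pairs are non-singular.

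Now assume the hypotheses of Theorem B. By Lemma 4.1 we may take the $\phi_i$ to be $S^+$-invariant. Put
$$M=SG^0_{x,0},\qquad M^+=S^+G^0_{x,0}.$$
Choose an extension $\phi^+$ of $\phi$, and put $\chi^+=\vartheta^+/\phi^+|_{S^+}$.

The cocharacter $\lambda$ in $(\star)$ defines an $S^+$-stable Borel subgroup $\mathsf S\mathsf U$ of $\mathsf G_{\bar k}$. Consider the Deligne–Lusztig variety
$$Y=\{y\in\mathsf G:y^{-1}{\rm Fr}(y)\in\mathsf U\}.$$
Let $R^+$ be the $\chi$-isotypic part, for right translation by $\mathsf S(k)$, of $\sum_j(-1)^jH^j_c(Y)$. Let $G^0_{x,0}$ act by left translation, and let $z\in S^+$ act by $\chi^+(z)$ times conjugation. The two actions agree on $S\cap G^0_{x,0}$, so they define an action of $M^+$.

Our bound makes $q$ at least the Coxeter number. By [DL, 8.3, 9.7, 9.9], the isotypic part is concentrated in one degree, and
$$\rho^+=(-1)^{\operatorname{rk}G^0-\operatorname{rk}S}R^+$$
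is a representation that is cuspidal on $\mathsf G(k)$.

This gives an invariant Yu datum, and hence $\Pi$. Its restriction to $G$ is Kaletha's $\pi(S,\vartheta)$, formed with Yu's original normalization as in [O1]. For a regular pair, the $l$ choices of $\vartheta^+$ give all $l$ extensions.

### 6.2. The descended pair

**Lemma 6.1.** *Let $t\in\tilde S$ be topologically semisimple. Then $S\cap H_t=S^\natural$. This is an elliptic maximal torus of $H_t$, maximally unramified in $H^0_t$, with associated point $x$. There is a strongly non-singular pair $(S^\natural,\vartheta_t)$ with $\vartheta_t=\vartheta$ on $S^\natural_{0+}$.*

*Proof.* The torus $S^\natural$ contains $C_0$ and the image of $\lambda$. So $Z_G(S^\natural)=S$, by Lemma 5.1(1) and $(\star)$. Thus $S\cap H_t=Z_{H_t}(S^\natural)$ is connected and $t$-fixed. It therefore equals $S^\natural$, which is consequently a maximal torus.

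Since $X_*(S^\natural)^\Gamma=X_*(A)$, this torus is elliptic. The $I$-fixed cocharacter $\lambda$ is regular in $H^0_t$, so the torus is maximally unramified there. By (P3), its point is $x$ and its reduction is $\mathsf S^\natural=(\mathsf S^{\theta_S})^\circ$.

Let $\Psi$ be the relative root system of $H_t^0$ over $F^{\rm ur}$, so that $|\Psi|\le|\Phi^0|$. On the span of its coroots use the norm $\|\mu\|=\max_{b\in\Psi}|\langle b,\mu\rangle|$. Frobenius acts there as $q$ times an isometry.

Suppose that the coroot $b^\vee$ has order $m$ in $\mathsf S^\natural(k)$. Then $mb^\vee=({\rm Fr}-1)\mu$ for a nonzero cocharacter $\mu$ in this span. Therefore
$$4m\ge\|mb^\vee\|\ge(q-1)\|\mu\|\ge q-1.$$
So the proportion of characters of $\mathsf S^\natural(k)$ that are trivial on some coroot is at most
$$\frac{|\Psi|}{2}\cdot\frac4{q-1}<1.$$
Choose one of the remaining characters, extend it to a depth-zero character $\chi_t$ of $S^\natural$, and put $\vartheta_t=\chi_t\cdot\phi|_{S^\natural}$. By Lemma 5.1(2), this is a Howe factorization once repeated groups are deleted. ∎

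Any pair allowed in Theorem B has a factorization of this form, with $\chi_t$ non-singular. Put
$$N_t=S^\natural(H_t^0)_{x,0}\subset M_t.$$
Then $\pi_t$ is compactly induced from a representation $\tau_t=\rho_t\otimes\kappa_t$ of $N_tP^t$. Let $Q_t$ be the Green function of $(\mathsf H_t,\mathsf S^\natural)$. On topologically unipotent elements,
$$\operatorname{tr}\tau_t=(-1)^{\operatorname{rk}H^0_t-\operatorname{rk}S^\natural}\,Q_t\cdot\operatorname{tr}\kappa_t.\tag{9}$$
In particular, this function does not depend on $\chi_t$.

### 6.3. The depth-zero factor

Put $B=SG^0_{x,0+}$ and $B^+=S^+G^0_{x,0+}$, and inflate $\chi^+$ to $B^+$. The next lemma is the formula of Digne–Michel [DM, Proposition 2.6]. We include the proof because our component group may be infinite.

**Lemma 6.2.** *For topologically semisimple $t\in M^+\cap\tilde G$ and topologically unipotent $u\in M_t$,*
$$\operatorname{tr}R^+(tu)=\sum_{\substack{h\in B\backslash M\\ z={}^ht\in B^+}}\frac{|\mathsf S^\natural(k)|}{|\mathsf H_z(k)|}\,\chi^+(z)\,Q_z({}^hu).$$

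*Proof.* Work modulo $G^0_{x,0+}$, and write $\mathcal L$ for Lefschetz numbers. Inserting the projector onto the $\chi$-isotypic part gives
$$\operatorname{tr}R^+(tu)=\frac1{|\mathsf S(k)|}\sum_z\chi^+(z)\,\mathcal L(y\mapsto utyz^{-1},\,Y).$$
Here $z$ runs over the elements of the image of $S^+$ that lie in $t\mathsf G(k)$, and $tyz^{-1}$ means $(tz^{-1})\cdot{}^zy$.

The automorphism $y\mapsto tyz^{-1}$ commutes with $u$. Its $N$-th power is right translation by an element of $\mathsf S(k)$, so its order is prime to $p$. By [DL, Theorem 3.2], the Lefschetz number equals that of $u$ on
$$Y(t,z)=\{y\in Y:y^{-1}ty=z\}.$$

For $y\in Y(t,z)$ we have $y^{-1}{\rm Fr}(y)\in\mathsf U^z$. This is the unipotent radical of a Borel subgroup of $\mathsf H_z$ containing $\mathsf S^\natural$. Let $Y_z\subset\mathsf H_z$ be the corresponding Deligne–Lusztig variety. Lang's theorem in $\mathsf H_z$ gives
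$$Y(t,z)=\bigsqcup_hh^{-1}Y_z,\qquad h\in\mathsf H_z(k)\backslash\{h\in\mathsf G(k):{}^ht=z\}.$$
Each piece is $u$-stable and contributes $\mathcal L({}^hu,Y_z)=|\mathsf S^\natural(k)|\,Q_z({}^hu)$. Summing, and using $B\backslash M=\mathsf S(k)\backslash\mathsf G(k)$, gives the formula. ∎

### 6.4. Proof of Theorem B

Group the sum in Lemma 6.2 into $M_t$-orbits. By Lemma 2.1, applied to $S^+\subset B^+$, these orbits are indexed by the $h\in S\backslash M/M_t$ with $z={}^ht\in\tilde S$.

The orbit of such an $h$ consists of the cosets $Bmh$, with $m\in(B\cap H_z)\backslash M_z$. By (P4) and Lemma 6.1,
$$B\cap H_z=S^\natural(H^0_z)_{x,0+}.$$
This group has index $|\mathsf H_z(k)|/|\mathsf S^\natural(k)|$ in $N_z$, and $Q_z$ is invariant under conjugation by $N_z$. So the orbit contributes
$$\chi^+(z)\,\big(\operatorname{Ind}_{N_z}^{M_z}Q_z\big)({}^hu).$$

Inflate this identity to topologically unipotent $u\in K_t$. Multiply it by $(-1)^{\operatorname{rk}G^0-\operatorname{rk}S}$ and by
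$$\operatorname{tr}\kappa^+(tu)=\operatorname{tr}\kappa^+(z\cdot{}^hu)=\phi^+(z)\,\epsilon(z)\operatorname{tr}\kappa_z({}^hu).$$
Using (9) and $\vartheta^+=\chi^+\phi^+$, we obtain
$$\operatorname{tr}\tau^+(tu)=\sum_{\substack{h\in S\backslash M/M_t\\ z={}^ht\in\tilde S}}c(z)\,\vartheta^+(z)\,\big(\operatorname{Ind}_{N_zP^z}^{K_z}\operatorname{tr}\tau_z\big)({}^hu).$$

The summand of Theorem A at $t$ is the induction of the left side from $K_t$ to $H_t$. By Lemma 3.1, $\operatorname{Ind}_{N_zP^z}^{H_z}\operatorname{tr}\tau_z$ is defined and equals $\Theta_{\pi_z}$. Induction in stages is therefore a rearrangement of finite sums.

For $t={}^gs$, the map $h\mapsto hg$ identifies $S\backslash M/M_t$ with $S\backslash MgH_s/H_s$. So the sums over $g$ and $h$ combine into the sum in Theorem B.

This proves the formula as an identity of distributions. Both sides are locally constant on the regular semisimple set, so it holds pointwise. ∎

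### 6.5. Proof of Corollary C

Choose each $\vartheta_t$ strongly non-singular. The group $H_t$ has a faithful representation of dimension $n$, so [FKS, Theorem 4.3.5] applies to it. For a regular semisimple, topologically unipotent $u$, that theorem states that
$$|\det(1-\operatorname{Ad}u\mid\mathfrak h_t/\mathfrak h_t^u)|^{1/2}\,\Theta_{\pi_t}(u)=\widehat O^{H_t}_{X_t}(\log u).$$
The inducing representation in [FKS] differs from ours by a quadratic character. That character is trivial on topologically unipotent elements, so by Lemma 3.1 it does not affect this identity.

By (5), the normalizing factor of $su$ in $\tilde G$ equals that of $u$ in $H_s$. Substitute into Theorem B. ∎

## 7. When the hypotheses hold

**Proposition 7.1.** *If $(S,\vartheta)$ is regular and $\pi(S,\vartheta)$ is invariant, then $S^+$ exists and is unique. For a non-singular pair with a group $S^+$, condition $(\star)$ holds in each of the following cases:*

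1. *$G^0=S$.*
2. *$\chi^l$ is strongly non-singular.*
3. *$G$ is the restriction of scalars of an $F$-group along an unramified extension $E/F$, and $\theta$ generates $\operatorname{Gal}(E/F)$.*
4. *$G=\mathrm{GL}_n$, $\theta$ is transpose-inverse up to an inner automorphism, and the pair is regular.*

*Proof.* Regular supercuspidal representations are classified by conjugacy classes of regular pairs, and the stabilizer of such a pair in $G$ is $S$ [K1, §§3.6–3.7]. So $S^+$ is its stabilizer in $G^+$. In what follows, take the factorization to be invariant, using Lemma 4.1.

Case 1 is vacuous.

In case 2, let $b$ be a relative root over $F^{\rm ur}$. Then $\chi(\sum_{j<l}\theta_S^jb^\vee)=\chi(b^\vee)^l\ne1$, so the orbit sum is nonzero. Hence $b$ does not vanish on the $\theta_S$-fixed part of $X_*(S)^I$. A general element of that lattice satisfies $(\star)$.

In case 3, $X_*(S)$ is a sum of $l$ lattices that are $I$-stable and cyclically permuted by $\theta_S$. Choose an $I$-fixed $\lambda_1$ in the first lattice that is regular for the roots of $\Phi^0$ in that factor. Take $\lambda=\sum_{j<l}\theta_S^j\lambda_1$.

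In case 4, $S=E^\times$ and $\theta_S(z)=\iota(z)^{-1}$, where $\iota\in\operatorname{Aut}(E/F)$ and $\iota^2=1$. By case 1, we may assume that $G^0=\mathrm{GL}_m(E_0)$ with $E/E_0$ unramified of degree $m>1$.

If $\iota$ were trivial on $k_E$, then $\chi|_{k_E^\times}$ would have order at most two. It would be Galois-invariant, contradicting regularity. So $\iota$ acts freely on $\Sigma=\operatorname{Hom}_k(k_E,\bar k)$.

Choose $\lambda\in\mathbb Z^\Sigma=X_*(S)^I$ with distinct coordinates and $\iota\lambda=-\lambda$. A root in $\Phi^0$ comes from two distinct embeddings of $E$ that agree on $E_0$. These differ on $k_E$, so the root is nonzero on $\lambda$. ∎

For $p>n$, every irreducible supercuspidal representation of $\mathrm{GL}_n(F)$ is regular [K1, §3.7]. Hence, **for $p>\max(2n^2,(2+e)n)$, Corollary C gives the whole twisted character of every self-dual supercuspidal representation of $\mathrm{GL}_n(F)$.**

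## 8. The sign in terms of roots

Keep the setting of Theorem B. Let $a$ be a $\theta_S$-orbit of roots of $G^{i+1}$ outside $G^i$. Its elements have a common nontrivial restriction to $S^\natural$, so $a\neq-a$.

Let $\Gamma_a$ be the stabilizer of $a$, with fixed field $F_a$ and residue field $k_a$. Put
$$\mathfrak g_a=\bigoplus_{\alpha\in a}\mathfrak g_\alpha,\qquad V_a=\mathfrak g_a(F_a)_{x,r_i/2}\big/\mathfrak g_a(F_a)_{x,(r_i/2)+}.$$
Let $\Xi$ be the set of $a$ with $V_a\ne0$, so that $V\cong\bigoplus_{a\in\Xi/\Gamma}V_a$. For $a\in\Xi$, $\alpha\in a$ and $t\in\tilde S$, put
$$n_a=|a|/e(F_\alpha/F_a),\qquad d_a(t)=\det\nolimits_{k_a}(t\mid V_a).$$
Let $m_a(t)=1$ if $d_a(t)=(-1)^{n_a-1}$, and $m_a(t)=0$ otherwise.

Call $a$ *symmetric* if $\gamma a=-a$ for some $\gamma\in\Gamma$. A symmetric $a$ is *ramified* if $\gamma$ acts trivially on $k_a$, and *unramified* otherwise. In the unramified case, let $k_a^1$ be the norm-one group.

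**Proposition 8.1.** *For topologically semisimple $t\in\tilde S$, we have $\epsilon(t)=\prod_{a\in\Xi/(\Gamma\times\{\pm1\})}\epsilon_a(t)$, where*
$$\epsilon_a(t)=\begin{cases}\operatorname{sgn}_{k_a^\times}(d_a(t))&a\text{ not symmetric},\\[2pt](-1)^{n_a-m_a(t)}\operatorname{sgn}_{k_a^1}(d_a(t))&a\text{ symmetric unramified},\\[2pt]\operatorname{sgn}_{k_a^\times}\big(2(-1)^{n_a/2}\big)&a\text{ symmetric ramified}.\end{cases}$$

*Proof.* The space $V_a\otimes_{k_a}\bar k$ is a sum of lines indexed by the orbits of $I\cap\Gamma_a$ on $a$. There are $n_a$ of these lines, and $t$ permutes them cyclically. So $t$ has characteristic polynomial
$$T^{n_a}-(-1)^{n_a-1}d_a(t),$$
and its fixed space has dimension $m_a(t)$.

The symplectic form on $V_i$ is $\psi(X_i([\,\cdot,\cdot\,]))$. Distinct $(\Gamma\times\{\pm1\})$-orbits therefore give orthogonal summands, and (2) is the product of their contributions.

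If $a$ is not symmetric, $V_a$ and $V_{-a}$ are dual isotropic subspaces. Applying (4) to $U=(t-1)V_a$ gives the first formula.

If $a$ is symmetric, the form satisfies $\langle yv,w\rangle=\langle v,\gamma(y)w\rangle$ for $y\in k_a$. It is therefore the trace of a $t$-invariant form over $k_a$. That form is alternating in the ramified case and skew-hermitian in the unramified case.

In the ramified case, $n_a$ is thus even and $d_a(t)=1$. The characteristic polynomial is $T^{n_a}+1$, so $\det_{k_a}(t-1)=2$. This gives the third formula.

In the unramified case, let $k_0=k_a^\gamma$. Put $U=(t-1)V_a$, of dimension $m=n_a-m_a(t)$, and let $D=\det_{k_a}(t-1\mid U)$. The contribution to (2) is $\operatorname{sgn}_{k_0^\times}((-1)^mD\bar D)$. Since $t$ is unitary, $D/\bar D=(-1)^md_a(t)$. Moreover,
$$\operatorname{sgn}_{k_0^\times}(D\bar D)=\operatorname{sgn}_{k_a^1}(D/\bar D),\qquad\operatorname{sgn}_{k_0^\times}(-1)\operatorname{sgn}_{k_a^1}(-1)=-1.$$
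These give the second formula. ∎

For $z\in S$,
$$d_a(zt)=d_a(t)\prod_{\alpha\in a/\Gamma_a}N_{k_\alpha/k_a}\big(\overline{\alpha(z)}\big).$$
So, for a fixed base point $t$, the sign $\epsilon(zt)$ is a constant, times a quadratic character of $z$, times $(-1)^{\sum m_a(zt)}$ with the sum over the symmetric unramified classes. This is the shape found in [O1, §6.6] when all $f_\alpha=1$. It holds without that restriction.
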